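\documentclass[12pt,reqno]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\interior}{int}
\newcommand{\M}{\mathcal{M}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A Short Proof of Poisson Approximations with Convergence Rates for Hyperbolic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
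\maketitle

\begin{abstract}
Bunimovich and Su obtained polynomial rates, in total variation, for the Poisson approximation of visits to small balls in systems with a Gibbs-Markov-Young structure. We give one short proof of their two main theorems. It uses only the standard properties of Young towers and the differentiation theorem for measures. It also removes their additional lower bounds on the contraction rate and gives larger exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Pitskel \cite{Pit}, the visits of a chaotic orbit to a small set have been shown to be asymptotically Poissonian for many classes of systems. For metric balls in systems modelled by Young towers \cite{Y1,Y2}, a proof has to control three things: the dependence between distant visits, the short returns to the ball, and the measure of a thin corona along its boundary.

Bunimovich and Su \cite[Theorems 2.8 and 2.10]{BS} did this by pulling the ball back to a strongly hyperbolic reference set. Their conclusion is
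\begin{equation}\label{intro}
d_{TV}(N^{r,z,T},P)\precsim_{T,z} r^a\quad\text{for almost every } z,
\end{equation}
where $N^{r,z,T}$ records the visits to the ball $B_r(z)$ and $P$ is a Poisson process. The closest other results are the following.
\begin{enumerate}
\item Chazottes and Collet \cite{CC} obtained polynomial rates for the total number of visits, for exponential towers with one-dimensional unstable manifolds. Haydn and Wasilewska \cite{HW} obtained logarithmic rates for polynomial towers. Both exclude a set of centers that depends on $r$.
\item P\`ene and Saussol \cite{PS} gave a concise proof for polynomial towers. It yields no rate, and it takes the corona estimate as a hypothesis.
\item The later papers \cite{BS2,BS3} use inducing and large deviations for billiards with holes in the boundary and for interval maps, under different hypotheses.
\end{enumerate}

We know of no proof of (\ref{intro}) in this generality other than that of \cite{BS}, which takes thirty-six lemmas and propositions. Four changes make ours shorter.
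\begin{enumerate}
\item The ball is replaced by a union of cylinders once, before any covariance is taken. The Poisson approximation is then a one-step induction.
\item Errors are estimated over the whole space and moved to a typical ball by one two-line lemma (Lemma \ref{local}). This replaces the Schur test, the sets of uniformity and the interpolation between radii in \cite{BS}.
\item Short returns are only bounded from above, so no mixing theory for the return map to the base of the tower is needed.
\item A corona is compared with a concentric ball. This removes the condition $\alpha>2/\dim\gamma^u-1/\dim_H\mu$ on the contraction rate $\alpha$, and its analogue in the second theorem.
\end{enumerate}

Several ingredients are borrowed. The induction is a form of the telescoping in \cite[Theorem 2.1]{CC} and \cite[Lemma 3.1]{BS}, and the cylinders are those of \cite{PS}. Lemma \ref{local} is a variant of the maximal function argument of \cite{Col} and of the density argument of \cite{PS}. The pull back, the three ranges of short returns and the contraction argument for the middle range are taken from \cite{BS}. The square root bound for coronas on leaves of bounded curvature is as in \cite{CC}. For leaves that are only $C^1$ we move the center along its own leaf. This step combines the second difference argument for sublevel sets \cite{CCW} with counting by pairwise intersections, as in \cite{Cor}; see \cite{BuSe} for related work on annuli.

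Two points in the formulation of \cite{BS} have to be made precise: the total variation distance, and the curvature hypothesis of the second theorem. We give each the meaning in which it is used in the proofs of \cite{BS}. Remark \ref{reading} says exactly what this involves.

Section \ref{def} contains the definitions and the results. Section \ref{fpl} reduces (\ref{intro}) to short returns and coronas. Section \ref{proofs} estimates these and proves both theorems. Section \ref{app} lists the resulting exponents in some examples.

\section{Definitions and Main Results}\label{def}

We use the following notation.
\begin{enumerate}
\item $\M$ is a smooth Riemannian manifold, not necessarily compact or connected, and $B_r(z)$ is an open ball (empty if $r\le0$). The map $f$ preserves a probability $\mu$ on the interior of $\M$.
\item $X\precsim_z Y$ means $X\le C_zY$. Constants may always depend on the system.
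\item The letter $\rho$ ranges over $\frac12,\frac14,\frac18,\dots$. We write $X\lessapprox Y$ if, for each $\epsilon>0$, we have $X\le\rho^{-\epsilon}Y$ for all small $\rho$. The threshold may depend on $\epsilon$, on $T$ and on the point considered.
\item $\interior U$ is the set of $x\in U$ such that $\mu(B_r(x)\setminus U)=0$ for some $r>0$, and $\mu_U:=\mu|_U/\mu(U)$.
\end{enumerate}

\begin{definition}[Point processes and their distance]\label{tv}
Let $q:=\mu(B_r(z))>0$, $n:=\lfloor T/q\rfloor+1$ and $X_i:=1_{B_r(z)}\circ f^i$. The dynamical point process $N^{r,z,T}$ has mass $X_i$ at the point $iq$, for $0\le i<n$. Let $P$ be a Poisson process of unit intensity and $P_i:=P([iq,(i+1)q))$. We put
\[d_{TV}(N^{r,z,T},P):=\sup_{E\subseteq\mathbb Z^n}\big|\mu\{(X_i)_{i<n}\in E\}-\mathbb P\{(P_i)_{i<n}\in E\}\big|.\]
\end{definition}

\begin{definition}[Gibbs-Markov-Young structures, see \cite{Y1,AP,AA}]\label{gmy}
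Let $\{\gamma^u\}$ be a continuous family of $C^1$ disks of dimension $u\ge1$. That is, $\gamma^u=\Phi(\{\omega\}\times D^u)$, where $\omega$ ranges over a compact set $\Omega$, the map $\Phi$ is a homeomorphism of $\Omega\times D^u$ onto its image, and the embeddings $\Phi(\omega,\cdot)$ of the unit disk $D^u$ vary continuously in the $C^1$ topology. Let $\{\gamma^s\}$ be such a family of complementary dimension. Suppose that each $\gamma^s$ meets each $\gamma^u$ exactly once, at an angle bounded away from zero, and that the set $\Lambda$ of intersection points is compact.

We call $\Lambda$ a Gibbs-Markov-Young structure if the following hold for some $C>1$, $\alpha>0$, $\beta\in(0,1)$ and $\xi>1$.
\begin{enumerate}
\item There are disjoint $s$-subsets $\Lambda_i$ (unions of sets $\gamma^s\cap\Lambda$) that cover each $\gamma^u\cap\Lambda$ up to a $\Leb_{\gamma^u}$-null set, and $\Leb_{\gamma^u}(\Lambda)>0$. There are $R_i\ge1$ such that $f^{R_i}\Lambda_i$ is a $u$-subset and, for $x\in\Lambda_i$,
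\[f^{R_i}\gamma^s(x)\subseteq\gamma^s(f^{R_i}x),\qquad f^{R_i}\gamma^u(x)\supseteq\gamma^u(f^{R_i}x).\]
Put $R:=R_i$ on $\Lambda_i$. Let $\sep(x,y)$ be the first time at which the $f^R$-orbits of $x$ and $y$ lie in different sets $\Lambda_i$.
\item $\diam f^n\gamma^s\le Cn^{-\alpha}$ and $\diam f^{-n}\gamma^u\le Cn^{-\alpha}$ for $n\ge1$.
\item The logarithms of the unstable Jacobian of $f^R$ at $x,y\in\gamma^u\cap\Lambda_i$ differ by at most $C\beta^{\sep(f^Rx,f^Ry)}$.
\item The stable holonomy $x\mapsto x'$ between two unstable disks is absolutely continuous, with Jacobian $\prod_{n\ge0}\det Df^u(f^nx)/\det Df^u(f^nx')\in[C^{-1},C]$. The logarithms of this Jacobian at $x$ and $y$ differ by at most $C\beta^{\sep(x,y)}$.
\item $\gcd\{R_i\}=1$ and $\Leb_{\gamma^u}(R>n)\le Cn^{-\xi}$.
\end{enumerate}
From now on $\mu$ is the SRB measure of this structure (see Section \ref{fpl}).
\end{definition}

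\begin{assumption}[Geometric regularities]\label{geo}
The map $f$ is invertible, and it is a local $C^1$-diffeomorphism at each point of $\bigcup_i\bigcup_{0\le j<R_i}f^j\Lambda_i$. For almost every $z$, the ratio $\log\mu(B_r(z))/\log r$ tends to $d:=\dim_H\mu$ as $r\to0$. Finally, $\alpha d>1$.
\end{assumption}

\begin{assumption}[First returns to $\Lambda$]\label{first}
The function $R$ is the first return time to $\Lambda$, and $\mu(\interior\Lambda)>0$. The map $g:=f^R$ satisfies $\diam g^n(\gamma^s\cap\Lambda)\le C\beta^n$ and, for $x,y\in\gamma^u\cap\Lambda$ and $n\ge1$,
\begin{equation}\label{contraction}
\dist(g^{-n}x,g^{-n}y)\le C\beta^n\dist(x,y).
\end{equation}
\end{assumption}

Fix any $s\in(1/\alpha,d)$. For $\sigma,\theta>0$ define
\begin{equation}\label{exponent}
a(\sigma,\theta):=\min\{d-s,\ s(\xi-1),\ \sigma u,\ \theta(\alpha s-1)\}>0.
\end{equation}

\begin{theorem}[Convergence rates for functional Poisson laws I]\label{thm1}
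Let $f$ have a Gibbs-Markov-Young structure and satisfy Assumptions \ref{geo} and \ref{first}. Let $T>0$. Then
\begin{enumerate}
\item $d\ge u$;
\item the estimate (\ref{intro}) holds for every $a<a(1,\frac14)$;
\item if $\mu\ll\Leb_\M$ with a locally bounded density, it holds for every $a<a(1,1)$.
\end{enumerate}
\end{theorem}

\begin{definition}[Induced measurable partitions]\label{partition}
Let $U\subseteq\M$ satisfy $\mu(\interior U)>0$, and let $g$ be the first return map to $U$. An induced measurable partition is a measurable partition $\Theta$ of $U$ (mod $0$) into connected $C^1$ unstable manifolds $\gamma$ of one dimension, again denoted by $u$, with the following properties.
\begin{enumerate}
\item The leaves have bounded curvature, in the following sense. A geodesic ball of radius $t\le1$ inscribed in a leaf has volume at least $t^u/C$. For each $j\ge0$, almost every point of $f^jU$ has a neighborhood $O$ such that each $f^j\gamma\cap O$ is covered by a bounded number of disks $\phi([0,1]^u)$. The maps $\phi$ depend measurably on $\gamma$, are uniformly bi-Lipschitz, and have uniformly Lipschitz derivatives. The bounds may depend on $j$ and $O$.
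\item For some $b>0$ we have $\mu_U\{x:|\gamma(x)|<t\}\le Ct^b$ for $t\in(0,1)$. Here $|\gamma|$ is the radius of the largest geodesic ball inscribed in $\gamma$.
\item The conditional probability $\mu_\gamma$ has a density with respect to $\Leb_\gamma$, and any two values of this density have ratio at most $C$.
\item The inequality (\ref{contraction}) holds on each $\gamma\in\Theta$, and for Lipschitz $h$
\begin{equation}\label{expmix}
\Big|\int h\cdot h\circ g^n\,d\mu_U-\Big(\int h\,d\mu_U\Big)^2\Big|\le C\beta^n\|h\|_{\rm Lip}^2.
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}[Convergence rates for functional Poisson laws II]\label{thm2}
Let $f$ have a Gibbs-Markov-Young structure, satisfy Assumption \ref{geo} and have an induced measurable partition. Let $T>0$ and $\sigma:=b/(b+u)$. Then
\begin{enumerate}
\item $d\ge u$;
\item the estimate (\ref{intro}) holds for every $a<a(\sigma,\frac\sigma2)$;
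\item if $\mu\ll\Leb_\M$ with a locally bounded density, it holds for every $a<a(\sigma,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the statements in \cite{BS}]\label{reading}\
\begin{enumerate}
\item The hypotheses $\alpha>\frac2u-\frac1d$ and $\alpha>\frac2{\sigma u}-\frac1d$ of \cite{BS} are not needed. Nor is the hypothesis that the boundary of $\Lambda$ or $U$ is null. The bound $d\ge\sigma u$ of their second theorem becomes $d\ge u$. Section \ref{conclusion} checks that our exponents exceed theirs.

\item Definition \ref{tv} is the quantity estimated in \cite[proof of Proposition 3.4]{BS}: it controls the joint counts over arbitrary sets of integer times. The literal wording of \cite[Definition 2.3]{BS} also admits the event that all points lie in $q\mathbb Z$. This would make the distance at least $1-e^{-T}$ for every system, so time has to be discretized. Alternatively, one can spread each atom of $N^{r,z,T}$ uniformly and independently over its cell $[iq,(i+1)q)$. Our bounds then hold for all events, because $P$ arises from $(P_i)$ in the same way.

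\item In place of item 1 of Definition \ref{partition}, \cite{BS} asks for bounded sectional curvatures. Read intrinsically, this says nothing about curves. Item 1 spells out the use made of it there, namely the volume bounds in \cite[Lemma 5.4]{BS} and the flatness of the images $f^j\gamma$ in \cite[Proposition 5.8]{BS}. The case $j\ge1$ follows from the case $j=0$ if $Df$ is locally Lipschitz. We use it only in part 2 of Theorem \ref{thm2}, for centers outside $\interior U$. For such centers and a map that is merely $C^1$, we do not know whether $j=0$ suffices. Theorem \ref{thm1} involves no curvature hypothesis.
\end{enumerate}
\end{remark}

\section{Functional Poisson Limit Laws}\label{fpl}

Let $\Delta:=\{(x,l):x\in\Lambda,\ 0\le l<R(x)\}$ be the tower, with its base identified with $\Lambda$. The map $F$ sends $(x,l)$ to $(x,l+1)$ if $l+1<R(x)$, and to $(f^Rx,0)$ otherwise. The projection $\pi(x,l):=f^lx$ satisfies $\pi F=f\pi$. Put
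\[\mathcal Q_0:=\{\Lambda_i\times\{l\}\},\qquad \mathcal Q_k:=\bigvee_{i=0}^kF^{-i}\mathcal Q_0,\]
and let $\mathcal F$ be the $\sigma$-algebra generated by all $\mathcal Q_k$. An $n$-cylinder is a set $\bigcap_{0\le j<n}(f^R)^{-j}\Lambda_{i_j}$. We write $\Cov(A,E):=\mu_\Delta(A\cap E)-\mu_\Delta(A)\mu_\Delta(E)$.

We use four standard facts about towers \cite{Y1,Y2,AP,AA}.
\begin{enumerate}
\item[(T1)] The map $f^R$ preserves a probability $\mu_\Lambda$ whose conditional measures on the sets $\gamma^u\cap\Lambda$ are $\precsim\Leb_{\gamma^u}$. Copying $\mu_\Lambda$ to each level and normalizing gives an ergodic $F$-invariant probability $\mu_\Delta$, and $\mu=\pi_*\mu_\Delta$.
\item[(T2)] (Markov property.) If $x$ and $y$ lie in one $n$-cylinder, then so does $y':=\gamma^u(x)\cap\gamma^s(y)$, and $(f^R)^nx$ and $(f^R)^ny'$ lie on one unstable disk.
\item[(T3)] (Distortion.) For each $n$-cylinder $Z$, the measure $(f^R)^n_*\mu_\Lambda(\cdot\,|Z)$, restricted to $\mathcal F$, has a density $\psi$ with respect to $\mu_\Lambda$ such that $\psi\precsim1$ and $|\log\psi(x)-\log\psi(y)|\precsim\beta^{\sep(x,y)}$.
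\item[(T4)] (Young's mixing estimate.) Uniformly over probabilities $\nu$ on the base with such a density, and over $E\in\mathcal F$, we have $|\nu(F^{-n}E)-\mu_\Delta(E)|\precsim n^{1-\xi}$. See \cite[Theorems 2 and 3]{Y2}, and \cite{KKM} for explicit constants.
\end{enumerate}

\begin{lemma}[Cylinders in the tower]\label{tower}
Let $k\ge1$. Then $\diam\pi F^kQ\le2Ck^{-\alpha}$ for every $Q\in\mathcal Q_{2k}$. Moreover, there is a measure $\hat\nu_k$ on $\Delta$ of total mass $\precsim k^{1-\xi}$ such that
\[|\Cov(A,F^{-4k}E)|\le\hat\nu_k(A)\]
for every union $A$ of elements of $\mathcal Q_{2k}$ and every $E\in\mathcal F$.
\end{lemma}

\begin{proof}
All points of $Q$ make their first visit to the base after time $2k$ at the same time $t>2k$. We have $Q=Z\times\{l\}$ for some $n$-cylinder $Z$, with $F^t(x,l)=((f^R)^nx,0)$ on $Q$. Take $x,y\in Z$ and $y'$ as in (T2). Forward contraction from time $-l$ and backward contraction from time $t$ give
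\[\dist(f^{k+l}y,f^{k+l}y')\le C(k+l)^{-\alpha},\qquad \dist(f^{k+l}y',f^{k+l}x)\le C(t-k)^{-\alpha}.\]
This proves the first claim.

If $t\le3k$, then (T3) and (T4), applied to the remaining $4k-t\ge k$ steps, give $|\Cov(Q,F^{-4k}E)|\le C'k^{1-\xi}\mu_\Delta(Q)$. If $t>3k$, we use the trivial bound $\mu_\Delta(Q)$. The union of the latter elements is $W:=F^{-2k}\{(x,l):R(x)-l>k\}$, and
\[\mu_\Delta(W)\le\sum_{l\ge0}\mu_\Lambda(R>k+l)\precsim k^{1-\xi}.\]
Take $\hat\nu_k:=(C'k^{1-\xi}+1_W)\mu_\Delta$.
\end{proof}

The set $W$ is absent from the corresponding inequality in \cite{PS} and \cite[Lemma 3.2]{BS}. It is needed when $R$ is unbounded, as one sees by taking $A=\Lambda_i\times\{0\}$ and $E=F^{4k}A$ with $R_i>4k$.

Denote the measure of short returns to a set $B$ by
\[S_p(B):=\mu\Big(B\cap\bigcup_{i=1}^pf^{-i}B\Big).\]

\begin{proposition}[Functional Poisson laws]\label{poisson}
Let $k\ge1$, $\delta:=2Ck^{-\alpha}$ and $\nu_k:=(\pi F^k)_*\hat\nu_k$. For every ball $B=B_r(z)$ of measure $q>0$,
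\[d_{TV}(N^{r,z,T},P)\precsim_T\frac{\mu(B\setminus B_{r-\delta}(z))+S_{4k}(B)+\nu_k(B)}{q}+kq.\]
\end{proposition}

\begin{proof}
Let $A$ be the union of those $Q\in\mathcal Q_{2k}$ for which $\pi F^kQ\subseteq B$. Put $Y_i:=1_A\circ F^i$ and $\chi:=\mu(B\setminus B_{r-\delta}(z))$. The map $\pi F^k$ is a measure preserving semiconjugacy, and by Lemma \ref{tower}
\[(\pi F^k)^{-1}B_{r-\delta}(z)\subseteq A\subseteq(\pi F^k)^{-1}B.\]
Hence $q-\chi\le\mu_\Delta(A)\le q$, and the laws of $(X_i)_{i<n}$ and $(Y_i)_{i<n}$ are within $n\chi$ in total variation.

Let $\eta$ be the supremum of $|\Cov(A,E)|$ over the events $E$ determined by $Y_1,Y_2,\dots$. Let $D_l$ be the total variation distance between $(Y_i)_{i<l}$ and $(P_i)_{i<l}$. We pass from the first vector to the second in three moves. Making $Y_0$ independent of the other coordinates costs at most $2\eta$, since $Y_0$ takes two values. Replacing it by $P_0$ costs at most $\chi+q^2$, since the Bernoulli and Poisson laws of mean $q$ are within $q^2$. Replacing the other coordinates costs $D_{l-1}$, by stationarity. Therefore
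\[D_n\le n(2\eta+\chi+q^2).\]

To bound $\eta$, let $V:=\bigcup_{1\le i<4k}F^{-i}A$. Outside $V$ we have $Y_1=\dots=Y_{4k-1}=0$, so there $E$ coincides with an event $F^{-4k}E'$, where $E'\in\mathcal F$. By Lemma \ref{tower},
\[\eta\le\hat\nu_k(A)+\mu_\Delta(A\cap V)+\mu_\Delta(A)\mu_\Delta(V)\le\nu_k(B)+S_{4k}(B)+4kq^2.\]
Since $n\le(T+1)/q$, the proposition follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

We use the Besicovitch differentiation theorem, which holds on Riemannian manifolds \cite[2.8.9, 2.8.18 and Section 2.9]{Fed}. It says that for a finite Borel measure $\nu$ and $\mu$-almost every $z$, the ratio $\nu(B_r(z))/\mu(B_r(z))$ has a finite limit as $r\to0$. The limit is the density of the absolutely continuous part of $\nu$ with respect to $\mu$.

\begin{lemma}[Localization]\label{local}
Let $(m_\rho)$ be any sequence of finite Borel measures on $\M$. For $\mu$-almost every $z$ and every fixed $L>0$,
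\[m_\rho(B_{L\rho}(z))\lessapprox\rho^d\,m_\rho(\M).\]
\end{lemma}

\begin{proof}
The measure $\nu:=\sum_\rho(\log\rho)^{-2}m_\rho/m_\rho(\M)$, with zero terms omitted, is finite. So $\nu(B_{L\rho}(z))\precsim_z\mu(B_{L\rho}(z))\lessapprox\rho^d$ for almost every $z$.
\end{proof}

\subsection{Properties of the Reference Set}\label{reference}

We refer to the settings of the two theorems as Case I and Case II. In Case I put $U:=\Lambda$, $\Theta:=\{\gamma^u\cap\Lambda\}$ and $\sigma:=1$. Then $\mu_U=\mu_\Lambda$, because $R$ is the first return time. In both cases $g$ is invertible mod $0$ and preserves $\mu|_U=\int\mu_\gamma\,d\lambda(\gamma)$, where $\lambda$ is a finite measure on $\Theta$.

For $\zeta\in(0,1)$, let $H_\zeta$ be empty in Case I, and the union of the leaves with $|\gamma|<\zeta^{1/(b+u)}$ in Case II. By (T1), or by items 1--3 of Definition \ref{partition},
\begin{equation}\label{density}
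\mu(H_\zeta)\precsim\zeta^\sigma,\qquad \mu_\gamma\precsim\zeta^{\sigma-1}\Leb_\gamma\quad\text{for the leaves outside }H_\zeta.
\end{equation}

Call an open set $O$ a \emph{$j$-chart} if $\mu(O\setminus f^jU)=0$, the map $f^{-j}$ is bi-Lipschitz on $O$, and each $f^j\gamma\cap O$ is covered by a bounded number of disks $\phi(I^u)$. Here $I$ is a compact interval, and the maps $\phi$ are $C^1$ and bi-Lipschitz with a common constant $L\ge1$. The \emph{curves} of the chart are the maps $c=\phi(\cdot,v):I\to\M$, where $v\in I^{u-1}$. Constants below may depend on the chart.

The function $G:=\dist^2$ is smooth near each point $(z,z)$. At that point its Hessian in the second variable is $2\langle\cdot,\cdot\rangle$, and its mixed Hessian is $-2\langle\cdot,\cdot\rangle$.

\begin{lemma}[Charts]\label{charts}
Countably many charts cover almost all of $\M$, and countably many $0$-charts cover almost all of $\interior U$. In Case II their curves have uniformly Lipschitz derivatives. In Case I any two curves $c,\tilde c$ of one chart satisfy
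\begin{equation}\label{twist}
\partial_t\partial_\tau\, G(c(t),\tilde c(\tau))\le-1\quad\text{on }I\times I.
\end{equation}
\end{lemma}

\begin{proof}
By ergodicity, almost every $z$ equals $f^jx$, where $j\ge0$ and $x$ lies in any prescribed subset of $\interior U$ of full measure. The map $f^j$ is a diffeomorphism near $x$. By the Lindel\"of property it suffices to find a $j$-chart containing $z$. In Case II it is given by Definition \ref{partition}.

In Case I we have $x=\Phi(\omega_0,v_0)$, and by (T1) we may assume that $v_0$ is an interior point of $D^u$. Take $\phi(v):=f^j\Phi(\omega,v_0+\ell v)$, with $\ell>0$ chosen so that $|\partial_1\phi(0)|=1$ for $\omega=\omega_0$. Restrict $\omega$ to a small neighborhood of $\omega_0$, and $v$ to a small cube $I^u$ centered at $0$. Then the values and first derivatives of all these maps are as close as we wish to those at $(\omega_0,0)$. So the maps are uniformly bi-Lipschitz, and the left side of (\ref{twist}), which involves only first derivatives of the curves, is close to $-2$. Since $\Phi$ is a homeomorphism onto its image, these disks cover the sets $f^j\gamma\cap O$ for a small neighborhood $O$ of $z$.
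\end{proof}

For a subset $E$ of a $0$-chart we have
\begin{equation}\label{volume}
\Leb_\gamma(E\cap\gamma)\precsim(\diam(E\cap\gamma))^u.
\end{equation}

\subsection{Short Returns}

\begin{proposition}[Rates of short returns]\label{short}
For almost every $z$, uniformly in $p\ge1$,
\[S_p(B_\rho(z))\lessapprox\rho^{d+\sigma u}+p\rho^{2d}.\]
\end{proposition}

\begin{proof}
The quantity $S_p(B)$ increases with $B$ and does not change when $B$ is replaced by $f^{-j}B$. Also $f^{-j}B_\rho(f^jx)\subseteq B_{L'\rho}(x)$ for small $\rho$, where $L'$ is a power of $2$ depending on $x$ and $j$. So it suffices to treat $B=B_\rho(x)$ for almost every $x$ in a $0$-chart $O$. For small $\rho$ a return to $B$ is almost surely a return to $U$. Hence
\[S_p(B)\le\sum_{i=1}^p\mu(B\cap g^{-i}B).\]
Fix $i_0$ with $C\beta^{i_0}\le\frac12$, and split the sum into three ranges.

\medskip\noindent\textbf{The range $i\le i_0$.} The measure $\mu$ is ergodic, and it has no atoms since $d>0$. So almost every $x\in O$ is non-periodic and makes $i_0$ returns to $\interior U$, say by time $l$. The maps $f,\dots,f^l$ are continuous at $x$. Thus, for small $\rho$, almost every point of $B$ lies in $U$ at these same $i_0$ times, while $B$ is disjoint from $fB,\dots,f^lB$. These terms therefore vanish.

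\medskip\noindent\textbf{The range $i_0<i\le(\log\rho)^2$.} Let $E_i:=\{y\in O\cap U:\dist(g^{-i}y,y)\le2\rho\}$. Then $\mu(B\cap g^{-i}B)=\mu(g^iB\cap B)\le\mu(B\cap E_i)$. If $y,y'\in E_i$ lie on one leaf, then (\ref{contraction}) gives
\[\dist(y,y')\le4\rho+\tfrac12\dist(y,y').\]
So $\diam(E_i\cap\gamma)\le8\rho$. By (\ref{volume}), and (\ref{density}) with $\zeta=\rho^u$, we get $\mu(E_i)\precsim\rho^{\sigma u}$. Lemma \ref{local}, applied to $m_\rho:=\sum_{i_0<i\le(\log\rho)^2}\mu|_{E_i}$, shows that this range contributes $\lessapprox\rho^{d+\sigma u}$.

\medskip\noindent\textbf{The range $i>(\log\rho)^2$.} Here $\beta^{i/2}$ is eventually smaller than any power of $\rho$. We show that each term is $\lessapprox\rho^{2d}$, uniformly in $i$.

In Case II, apply (\ref{expmix}) to a function $h$ with $1_B\le h\le1_{B_{2\rho}(x)}$ and $\|h\|_{\rm Lip}\precsim1/\rho$. This gives
\[\mu(B\cap g^{-i}B)\precsim\mu(B_{2\rho}(x))^2+\rho^{-2}\beta^i.\]

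In Case I, let $n:=\lfloor i/2\rfloor$. By (T2) and Assumption \ref{first}, every $2n$-cylinder $Z$ has $\diam g^nZ\precsim\beta^n$, so $\diam g^nZ\le\rho$ for small $\rho$. Hence the union $A$ of the $2n$-cylinders that meet $g^{-n}B$ lies in $g^{-n}B_{2\rho}(x)$. Since $i\ge2n$, the bound $\psi\precsim1$ in (T3) gives
\[\mu_U(B\cap g^{-i}B)\le\mu_U(A\cap g^{-i}A)\precsim\mu_U(A)^2\le\mu_U(B_{2\rho}(x))^2.\qedhere\]
\end{proof}

\subsection{Coronas}

Let $\kappa=\kappa(\rho)>0$ be bounded by a constant times a positive power of $\rho$. For $r\le\rho$ put
\[\Cor_r(z):=B_r(z)\setminus B_{r-\kappa\rho}(z).\]
On this set $G(z,\cdot)$ oscillates by at most $2\kappa\rho^2$.

\begin{proposition}[Rates of coronas]\label{corona}
For almost every $z$,
\[\sup_{r\le\rho}\mu(\Cor_r(z))\lessapprox\kappa^\theta\rho^d,\]
where $\theta=\frac14$ in Case I and $\theta=\frac\sigma2$ in Case II. If $\mu\ll\Leb_\M$ with a locally bounded density, one can take $\theta=1$.
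\end{proposition}

\begin{proof}
If $\mu$ has a locally bounded density, then $d=\dim\M$ by Lebesgue's differentiation theorem, and the corona has volume $\precsim_z\kappa\rho^d$. This proves the last claim.

In general, fix a $j$-chart $O$ from Lemma \ref{charts}. Consider the finite measure
\[m:=\int\sum_{\phi}\phi_*\Leb_{I^u}\,d\lambda(\gamma),\]
where the sum is over the disks that cover $f^j\gamma\cap O$. By (\ref{density}) and the invariance of $\mu$,
\begin{equation}\label{compare}
\mu(E)\precsim\zeta^{\sigma-1}m(E)+\mu(E\cap f^jH_\zeta)\quad\text{for }E\subseteq O.
\end{equation}
Put $\zeta:=\kappa^{1/4}$ in Case I and $\zeta:=\kappa^{1/2}$ in Case II. We claim that for almost every $z\in O$ and all small $\rho$
\begin{equation}\label{claim}
\sup_{r\le\rho}m(\Cor_r(z))\precsim\zeta\,m(B_{4L\rho}(z)).
\end{equation}
Given this, apply Lemma \ref{local} to $m$ and to $\mu|_{f^jH_\zeta}$. Both terms of (\ref{compare}) with $E=\Cor_r(z)$ are then $\lessapprox\zeta^\sigma\rho^d=\kappa^\theta\rho^d$, as required.

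To prove (\ref{claim}), note that by Fubini's theorem $m(E)$ is the integral of the length $|c^{-1}E|$ against a finite measure on the curves $c$. If $\rho\le|I|$, a curve that meets $B_{2L\rho}(x)$ spends a parameter length at least $\rho$ in $B_{3L\rho}(x)$. Therefore
\begin{equation}\label{fraction}
m(E)\le\frac{\sup_c|c^{-1}E|}{\rho}\;m(B_{3L\rho}(x))\quad\text{for }E\subseteq B_{2L\rho}(x).
\end{equation}

\medskip\noindent\textbf{Case II.} Let $J$ be the smallest interval containing $c^{-1}B_\rho(z)$. Then $|J|\le2L\rho$, so $c(J)$ lies within $O(\rho)$ of $z$, where the gradient of $G(z,\cdot)$ is $O(\rho)$. Hence $h(t):=G(z,c(t))$ has a Lipschitz derivative on $J$, and for small $\rho$
\[h''=2|c'|^2+O(\rho)\ge L^{-2}\quad\text{almost everywhere on }J,\]
uniformly in $c$. On each of its at most two intervals of monotonicity, $|h(t)-h(t')|\ge|t-t'|^2/(2L^2)$. Thus $|c^{-1}\Cor_r(z)|\precsim\kappa^{1/2}\rho$, and (\ref{fraction}) gives (\ref{claim}).

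\medskip\noindent\textbf{Case I.} Here $\kappa=\zeta^4$. We show that coronas centered at separated points of one curve are almost disjoint, so that few of them can be heavy.

Let $E$ and $E'$ be coronas of any radii $\le\rho$, centered at $c(t)$ and $c(t')$, with $|t-t'|\ge\zeta^2\rho$. Suppose that $\tilde c(\tau),\tilde c(\tau')\in E\cap E'$. Integrating (\ref{twist}) over a rectangle gives
\begin{align*}
|t-t'|\,|\tau-\tau'|&\le|G(c(t),\tilde c(\tau))-G(c(t),\tilde c(\tau'))|\\
&\quad+|G(c(t'),\tilde c(\tau))-G(c(t'),\tilde c(\tau'))|\le4\zeta^4\rho^2.
\end{align*}
Consequently
\begin{equation}\label{pair}
|\tilde c^{-1}(E\cap E')|\le4\zeta^2\rho\quad\text{for every curve }\tilde c.
\end{equation}

Call $z$ \emph{$\rho$-bad} if $m(\Cor_r(z))>9\zeta\,m(B_{4L\rho}(z))$ for some $r\le\rho$. By left continuity rational $r$ suffice, so the bad points form a Borel set. Fix a curve $c$, an interval $J\subseteq I$ of length at most $\rho$, and a point $x\in c(J)$. Put $M:=m(B_{3L\rho}(x))$ and $K:=\lceil1/\zeta\rceil\le2/\zeta$.

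Suppose that $J$ contains $K$ parameters of bad points at mutual distances at least $\zeta^2\rho$. The corresponding coronas $E_1,\dots,E_K$ lie in $B_{2L\rho}(x)$. They satisfy $m(E_i)>9\zeta M$, because the ball of radius $4L\rho$ around any point of $c(J)$ contains $B_{3L\rho}(x)$. By (\ref{fraction}) and (\ref{pair}),
\[M\ge\sum_im(E_i)-\sum_{i<l}m(E_i\cap E_l)>9K\zeta M-\frac{K^2}2\cdot4\zeta^2M\ge M,\]
a contradiction.

So the bad parameters in $J$ are covered by at most $K-1\le1/\zeta$ intervals of length $2\zeta^2\rho$, and they have measure at most $2\zeta\rho$. Sum over $\lceil|I|/\rho\rceil$ intervals $J$ and integrate over $c$. It follows that the $\rho$-bad points have $m$-measure $\precsim\zeta$, which is summable in $\rho$. In Case I, (\ref{compare}) says that $\mu|_O\precsim m$. By the Borel-Cantelli lemma, almost every $z\in O$ is $\rho$-bad for only finitely many $\rho$. This is (\ref{claim}).
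\end{proof}

We have not used the leafwise bound $(r\delta)^{u/2}$ of \cite[Proposition 4.14]{BS} for a corona of radius $r$ and width $\delta$. A flat leaf through the center meets the corona in volume of order $r^{u-1}\delta$, which exceeds that bound when $u\ge3$.

\subsection{Conclusion of the Proofs}\label{conclusion}

\subsubsection*{Proof that $d\ge u$}
Take a $0$-chart $O$ and $\zeta$ with $\mu(O\setminus H_\zeta)>0$. For almost every $x\in O\setminus H_\zeta$ and small $r$, the differentiation theorem, (\ref{density}) and (\ref{volume}) give
\[\mu(B_r(x))\le2\mu(B_r(x)\setminus H_\zeta)\precsim_\zeta r^u.\]
Hence $d\ge u$.

\subsubsection*{Proof of the convergence rates}
Given a small $r$, choose $\rho$ with $\rho/2<r\le\rho$. For almost every $z$ we have $\rho^d\lessapprox q\lessapprox\rho^d$. Apply Proposition \ref{poisson} with $k:=\lceil\rho^{-s}\rceil$, so that $\kappa:=\delta/\rho\precsim\rho^{\alpha s-1}$. Estimate the corona by Proposition \ref{corona}, the short returns by Proposition \ref{short}, and $\nu_k(B)$ by Lemma \ref{local}. For almost every $z$ this gives
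\[d_{TV}(N^{r,z,T},P)\lessapprox\rho^{\theta(\alpha s-1)}+\rho^{\sigma u}+\rho^{s(\xi-1)}+\rho^{d-s}.\]
So (\ref{intro}) holds for every $a<a(\sigma,\theta)$ and all small $r$. For the other $r$ it follows from $d_{TV}\le1$. Theorems \ref{thm1} and \ref{thm2} are proved. \qed

\subsubsection*{Comparison with the exponents of \cite{BS}}
Each exponent in \cite[Lemmas 4.20 and 5.14]{BS} is at most
\[a_0:=\min\{\epsilon^2/d,\ (d-\epsilon)^2(\xi-1)/d\},\]
where $0<\epsilon<\min\{\frac{\sigma u}{24},\frac1{3d}\}$ and $\alpha(d-\epsilon)^2>d$. Since $d\ge u\ge1$, we have $\epsilon^2<\frac1{72}$, so $\epsilon<\frac18$.

Take $s:=d-\epsilon$. Then $\alpha s-1>\epsilon/d$. The first three terms of (\ref{exponent}) exceed $a_0$, and so does the fourth if $\theta\ge\frac18$. The only other case is part 2 of Theorem \ref{thm2} with $\sigma<\frac14$. There the conditions of \cite[Lemma 5.14]{BS} imply $(1+\alpha s)\sigma u>2d$. Hence $\frac\sigma2(\alpha s-1)>1-\sigma>a_0$. Thus $a(\sigma,\theta)>a_0$ in all cases.

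\section{Applications}\label{app}

The following systems are treated in \cite[Section 6]{BS}. We take the verification of the hypotheses from there and only evaluate (\ref{exponent}).
\begin{enumerate}
\item \textbf{Intermittent solenoids} with parameter $\gamma\in(0,1)$ have $u=1$, $\xi=1/\gamma$ and $\alpha=1+1/\gamma$. With $s=\frac12$, Theorem \ref{thm1} gives every $a<\min\{\frac12,\frac{1-\gamma}{8\gamma}\}$.
\item For \textbf{Axiom A attractors}, $\alpha$ and $\xi$ can be taken arbitrarily large. Letting $s\to0$ in Theorem \ref{thm1} gives every $a<\dim\gamma^u$.
\item For \textbf{dispersing billiards}, $\alpha$ and $\xi$ are again arbitrarily large, $d=2$ and $u=b=1$. Part 3 of Theorem \ref{thm2} gives every $a<\frac12$.
\end{enumerate}

\end{document}
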